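\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemme}[theo]{Lemma}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Optimal rates for ergodic averages\\ with deterministic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Math. classification: 37A30, 28D05, 42A05.

\section{Introduction.}

This paper is concerned with the almost everywhere size of the sums
$$
S_Nf=\sum_{k=0}^{N-1}\theta(k)\,f\circ T^{u_k}.
$$
Here $(X,\mathcal B,\mu,T)$ is a {\it dynamical system}, that is, a probability space with a measure preserving map. The sequence $\theta=(\theta(k);k\in\NN)$ is complex and bounded, and $u=(u_k;k\in\NN)$ takes its values in $\NN=\{0,1,\dots\}$. We write $e(x)=\exp(2{\rm i}\pi x)$ and $V_N(\alpha)=\sum_{k<N}\theta(k)e(\alpha u_k)$, and we assume that for some $0<\delta<1$
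$$
\sup_{\alpha\in\RR}|V_N(\alpha)|=O(N^\delta).\leqno{(\HH_1)}
$$

Under this condition, and for strictly increasing $u$, Durand and Schneider \cite{DuS} proved that $S_Nf=o(N)$ a.e.\ when $f\in L^2(\mu)$. They also proved that $S_Nf=o(N^\beta)$ a.e.\ when $f\in L^{2+\eps}(\mu)$ and $\beta>(\delta+2)/3$. The strong laws of Cohen and Lin \cite{CL} and of Cohen, Jones and Lin \cite{CJL} allow $\beta>(1+\delta)/2$ in $L^2(\mu)$ and $\beta>(1+2\delta)/3$ in $L^\infty(\mu)$. Darwiche and Schneider \cite[Theorem 2]{DaS} obtained the rate $N^{(1+\delta)/2}(\log N)^{3/2+\eps}$ for every contraction of $L^2(\mu)$ and every sequence $u$, monotone or not.

As far as we know, the exponent $\delta$ itself has been reached only under a stronger hypothesis. It is called $\HH_2$ in \cite{DuS}, and it bounds the exponential sum over each interval $[m,n]$ by essentially $(n-m)^\delta$ (see also \cite{F,DaS}).

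We show that $\HH_1$ alone gives the exponent $\delta$ unless $u$ grows very fast. We say $u$ has {\it polynomial growth} if $u_N=O(N^d)$ for some $d$.

\begin{theo}\label{main}
Let $\theta$ be bounded, let $u$ be strictly increasing, and assume $\HH_1$. In every dynamical system, for all $f\in L^2(\mu)$ and all $\eps>0$,
$$
S_Nf=o\left(N^\delta(\log u_N)(\log N)^{1/2+\eps}\right)\quad a.e.
$$
If $u$ has polynomial growth, then almost everywhere
\begin{itemize}
\item[(a)] $S_Nf=o\left(N^\delta(\log N)^{3/2+\eps}\right)$ for $f\in L^2(\mu)$ and $\eps>0$;
\item[(b)] $S_Nf=o\left(N^{\delta+(1-\delta)(2/p-1)}(\log N)^{2-2/p}\right)$ for $f\in L^p(\mu)$, $1<p<2$.
\end{itemize}
\end{theo}

Thus every $\beta>\delta$ is admissible in $L^2(\mu)$ as soon as $\log u_N=N^{o(1)}$. With no hypothesis on $u$ the rates are different.

\begin{theo}\label{general}
Let $\theta$ be bounded, let $u$ be any sequence in $\NN$, and assume $\HH_1$. In every dynamical system, almost everywhere,
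\begin{itemize}
\item[(c)] $S_Nf=o\left(N^{\delta+(1-\delta)/p}\right)$ for $f\in L^p(\mu)$, $1<p<3$;
\item[(d)] $S_Nf=o\left(N^{(1+2\delta)/3}(\log N)^{1/3+\eps}\right)$ for $f\in L^p(\mu)$, $p>3$, and $\eps>0$;
\item[(e)] $S_Nf=o(N)$ if $\int|f|\log^+|f|\,d\mu<\infty$.
\end{itemize}
\end{theo}

For $p=2$, statement (c) removes the logarithmic factor of \cite{DaS} in the case of dynamical systems. Statement (d) shows that the exponent known for bounded functions needs only a moment of order greater than 3.

Our last theorem says that the five statements (a)--(e) are best possible, powers of the logarithm included. Let $E$ denote $L^\infty$ or an Orlicz space $L^\Phi$ with its Luxemburg norm, where $\Phi:[0,\infty[\to[0,\infty[$ is convex, increasing and zero at 0. This covers the spaces $L^p$. We say a positive sequence $(a_N;N\geq2)$ {\it fails in $E$} for $(\theta,u)$ if every invertible aperiodic system on a Lebesgue space carries a function $f\in E$ with
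$$
\limsup_{N\to\infty}\frac{|S_Nf|}{a_N}=+\infty\quad a.e.
$$

\begin{theo}\label{sharp}
Let $1/2\leq\delta<1$. For each of the following statements there is a pair $(\theta,u)$ which satisfies it and satisfies $\HH_1$. The weights belong to $[-1,1]$ in (a) and to $\{-1,1\}$ in the other cases.
\begin{itemize}
\item[(a)] $u_k=k$, and $N^\delta(\log N)^{3/2}$ fails in $L^\infty$.
\item[(b)] (For $\delta>1/2$.) $u$ is strictly increasing with polynomial growth, and for $1<p<2$ every $a_N=o\left(N^{\delta+(1-\delta)(2/p-1)}(\log N)^{2-2/p}\right)$ fails in $L^p$.
\item[(c)] $u$ is injective, and strictly increasing if $\delta\geq3/5$. For $1<p<3$ every $a_N=o\left(N^{\delta+(1-\delta)/p}\right)$ fails in $L^p$.
\item[(d)] $u$ is injective, and strictly increasing if $\delta\geq4/7$. The sequence $N^{(1+2\delta)/3}(\log N)^{1/3}$ fails in $L^\infty$.
\item[(e)] (For $\delta>1/2$.) $u$ is strictly increasing, $u_N=O(N^2)$, and $a_N=N$ fails in every $L^\Phi$ with $\Phi(t)=o(t\log t)$ at infinity, in particular in $L^1$.
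\end{itemize}
\end{theo}

So for $\delta\geq3/5$, under exactly the hypotheses of \cite{DuS}, the critical exponent in $L^p$ is
$$
\delta+\frac{1-\delta}{\min(p,3)},\qquad 1<p\leq\infty .
$$
For $1/2\leq\delta<3/5$ it remains critical among injective sequences, but we do not know whether it always does among strictly increasing ones.

The paper has three more sections. Section 2 contains the proofs of Theorems \ref{main} and \ref{general}. In Section 3 we describe one construction of weights and derive all of Theorem \ref{sharp} from it. Section 4 gives two examples and lists the cases left open. We write $Y\lesssim Z$ for $Y\leq CZ$, and $Y\asymp Z$ for $Y\lesssim Z\lesssim Y$. The constant $C$ may depend on $\delta$ and $p$, and in Section 2 also on $\theta$ and $u$.

\section{Upper bounds under Condition $\HH_1$}

We may suppose $|\theta(k)|\leq1$. We set $S_N^*f=\max_{1\leq n\leq N}|S_nf|$. Since $\mu$ is invariant,
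\begin{equation}\label{L1}
\|S_N^*f\|_1\leq N\|f\|_1 .
\end{equation}

\subsection{A maximal inequality}

When $u$ is increasing, stopping the sum at an index $n$ has the same effect as cutting off the orbit of $f$ at a suitable time. Disjoint pieces of the orbit are orthogonal in $\ell^2(\ZZ)$, so the dyadic argument of Rademacher and Menshov applies to them. Maximal functions of this kind, where the function is truncated and the operator is fixed, are studied in \cite{CK}. The passage from $\ZZ$ to $X$ is Calder\'on's \cite{Ca}.

\begin{prop}\label{max}
Let $0\leq u_0<\dots<u_{N-1}<2^d$, with $d\in\NN$. For any complex weights, any dynamical system and any $f\in L^2(\mu)$,
$$
\|S_N^*f\|_2\leq\sqrt2\,(d+1)\,\sup_{\alpha\in\RR}|V_N(\alpha)|\;\|f\|_2 .
$$
\end{prop}
{\bf Proof.} Put $A=\sup_\alpha|V_N(\alpha)|$ and $U=2^d$. By Plancherel's theorem the operator $\Lambda g(z)=\sum_{k<N}\theta(k)g(z+u_k)$ has norm at most $A$ on $\ell^2(\ZZ)$.

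Fix $x\in X$. Let $g(y)=f(T^yx)$ for $0\leq y<2U$, and $g(y)=0$ elsewhere. For $0\leq z<U$ and $1\leq n\leq N$, the monotonicity of $u$ gives
$$
S_nf(T^zx)=\Lambda\left(g\chi_{[0,m[}\right)(z),\qquad m=z+u_{n-1}+1<2U .
$$
For $0\leq l\leq d$ let $\mathcal D_l$ be the partition of $[0,2U[$ into intervals of length $2^l$. By the binary expansion of $m$, the interval $[0,m[$ is a disjoint union of intervals, at most one from each $\mathcal D_l$. The Cauchy--Schwarz inequality yields
$$
S_N^*f(T^zx)^2\leq(d+1)\sum_{l=0}^d\sum_{I\in\mathcal D_l}|\Lambda(g\chi_I)(z)|^2 .
$$
We sum over $z$ and use $\sum_{I\in\mathcal D_l}\|g\chi_I\|_{\ell^2}^2=\|g\|_{\ell^2}^2$ to get
$$
\sum_{z=0}^{U-1}S_N^*f(T^zx)^2\leq(d+1)^2A^2\sum_{y=0}^{2U-1}|f(T^yx)|^2 .
$$
It remains to integrate in $x$ and divide by $U$.\fin

\subsection{Proof of Theorem \ref{main}}

Let $f\in L^2(\mu)$. The sequence $w_N=N^\delta\log(u_N+2)$ increases to infinity. For large $i$ let $N_i$ be the largest $N$ with $w_N\leq2^i$. Proposition \ref{max} and $\HH_1$ give $\|S_{N_i}^*f\|_2\lesssim2^i\|f\|_2$. Hence the series $\sum_i4^{-i}i^{-1-2\eps}(S_{N_i}^*f)^2$ is integrable, and $S_{N_i}^*f=o(2^ii^{1/2+\eps})$ a.e. If $2^{i-1}<w_N\leq2^i$ then $|S_Nf|\leq S_{N_i}^*f$, so
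$$
S_Nf=o\left(w_N(\log w_N)^{1/2+\eps}\right)\quad a.e.
$$
This is the first assertion along the integers $N$ with $w_N\leq N^3$. Along the others it suffices to know that $S_Nf=o(N^3)$ a.e., which holds because $\sum_NN^{-3}\|S_Nf\|_1<\infty$. Statement (a) is a particular case.

\medskip

We turn to (b). For $N=2^i$, $i\geq1$, we set
$$
w=N^\delta\log N,\qquad t_i=(N/w)^{2/p},\qquad\lambda_i=N^{2/p-1}w^{2-2/p}.
$$
Then $\lambda_i$ is the rate in (b), $N/\lambda_i=t_i^{p-1}$ and $(w/\lambda_i)^2=t_i^{p-2}$. We apply (\ref{L1}) to $f\chi_{\{|f|>t_i\}}$ and Proposition \ref{max} to $f\chi_{\{|f|\leq t_i\}}$. For every $\eps>0$ we obtain
$$
\mu\{S_{2^i}^*f>2\eps\lambda_i\}\lesssim\frac{t_i^{p-1}}{\eps}\int_{\{|f|>t_i\}}|f|\,d\mu+\frac{t_i^{p-2}}{\eps^2}\int_{\{|f|\leq t_i\}}|f|^2\,d\mu .
$$
The ratio $t_{i+1}/t_i$ tends to $2^{2(1-\delta)/p}>1$. Since $1<p<2$, for all $y>0$ we have
$$
\sum_{i:\,t_i<y}t_i^{p-1}\lesssim y^{p-1},\qquad\sum_{i:\,t_i\geq y}t_i^{p-2}\lesssim y^{p-2}.
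$$
The sum over $i$ of the above measures is therefore $\lesssim(\eps^{-1}+\eps^{-2})\|f\|_p^p$. By the Borel--Cantelli lemma, $S_{2^i}^*f=o(\lambda_i)$ a.e. We conclude with the bound $|S_Nf|\leq S_{2^i}^*f$ for $2^{i-1}<N\leq2^i$.\fin

\subsection{Proof of Theorem \ref{general}}

As in \cite{DuS,CJL}, we control the sums on a grid of indices and bound the gaps trivially. The gain comes from using a different grid for each level set of $f$.

\begin{lemme}\label{grid}
Assume $\HH_1$. If $t>0$ and $|g|\leq t$, then for all $\lambda>0$
$$
\mu\{S_N^*g>\lambda\}\lesssim N^{1+2\delta}\,t\,\lambda^{-3}\|g\|_2^2 .
$$
\end{lemme}
{\bf Proof.} Let $\ell=\lceil\lambda/(2t)\rceil$. If $j\ell\leq n<(j+1)\ell$, then $|S_ng-S_{j\ell}g|\leq(\ell-1)t\leq\lambda/2$. So $S_N^*g>\lambda$ forces $|S_{j\ell}g|>\lambda/2$ for some $1\leq j\leq N/\ell$, and there are at most $2Nt/\lambda$ such integers $j$. The Spectral Lemma (see \cite{Kr}) states that $\|S_ng\|_2\leq\sup_\alpha|V_n(\alpha)|\,\|g\|_2$. By Chebyshev's inequality each of these events has measure $\lesssim N^{2\delta}\lambda^{-2}\|g\|_2^2$.\fin

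Let $f\in L^p(\mu)$, where we may take $p$ finite. We write $f=\sum_{s\geq0}f_s$, with $f_0=f\chi_{\{|f|\leq1\}}$ and $f_s=f\chi_{\{2^{s-1}<|f|\leq2^s\}}$ for $s\geq1$. We set $\mu_s=\mu\{f_s\neq0\}$. Then $\sum_s2^{sp}\mu_s<\infty$ and $S_N^*f\leq\sum_sS_N^*f_s$. By (\ref{L1}) and Lemma \ref{grid},
\begin{equation}\label{level}
\mu\{S_N^*f_s>\lambda\}\lesssim\mu_s\min\left(\frac{N2^s}{\lambda},\ \frac{N^{1+2\delta}2^{3s}}{\lambda^3}\right).
\end{equation}
In the rest of the proof $N=2^i$ with $i\geq1$. As before it is enough to bound $S_N^*f$ for these values.

\medskip

We prove (c). Fix $0<\eps<1$, let $\eta=\frac14\min(p-1,3-p)$, and set
$$
t=N^{(1-\delta)/p},\qquad y=2^s/t,\qquad\rho_{i,s}=\min(y,1/y),\qquad\lambda_{i,s}=\eps\rho_{i,s}^\eta N^\delta t .
$$
For $\lambda=\lambda_{i,s}$ the two terms of the minimum in (\ref{level}) are
$$
\eps^{-1}\rho_{i,s}^{-\eta}\,2^{sp}y^{1-p}\qquad\hbox{and}\qquad\eps^{-3}\rho_{i,s}^{-3\eta}\,2^{sp}y^{3-p}.
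$$
We use the first if $y\geq1$ and the second if $y<1$. In both cases
$$
\mu\{S_N^*f_s>\lambda_{i,s}\}\lesssim\eps^{-3}\rho_{i,s}^\eta\,2^{sp}\mu_s .
$$
Comparison with geometric series gives $\sum_i\rho_{i,s}^\eta\lesssim1$ uniformly in $s$, and $\sum_s\rho_{i,s}^\eta\lesssim1$ uniformly in $i$. By the first bound the above measures are summable over $(i,s)$, so almost every point belongs to only finitely many of these events. By the second, at such a point and for large $i$,
$$
S_N^*f\leq\sum_s\lambda_{i,s}\lesssim\eps N^{\delta+(1-\delta)/p}.
$$
Letting $\eps$ tend to 0 along a sequence gives (c).

\medskip

For (d) we take $\lambda_{i,s}=2^{-s(p-3)/3}N^{(1+2\delta)/3}i^{1/3+\eps/2}$. By (\ref{level}),
$$
\mu\{S_N^*f_s>\lambda_{i,s}\}\lesssim i^{-1-3\eps/2}\,2^{sp}\mu_s ,
$$
which is summable over $(i,s)$. Since $p>3$, we get $S_N^*f=O(N^{(1+2\delta)/3}i^{1/3+\eps/2})$ a.e., and (d) follows.

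\medskip

For (e) we cut $f$ at the height $t_i=N^{(1-\delta)/2}$. From (\ref{L1}) and Lemma \ref{grid},
$$
\mu\{S_N^*f>2\eps N\}\lesssim\eps^{-1}\int_{\{|f|>t_i\}}|f|\,d\mu+\eps^{-3}N^{\delta-1}\|f\|_1 .
$$
The number of $i\geq1$ with $t_i<|f(x)|$ is $\lesssim\log^+|f(x)|$. So both terms are summable over $i$, and the Borel--Cantelli lemma applies once more.\fin

\section{Weights with large ergodic sums}

The weights of this section are built from blocks. Each block runs through the translates of a Rudin--Shapiro word, and each translate correlates with the test function on one residue class. Brokering Pinilla and Krause \cite{BK} use signed translates of a word with small Fourier coefficients in a similar way, to make the usual averages diverge when $V_N/N$ decays logarithmically. Here we also have to cancel the contribution of each translate right after it has been produced, uniformly in $\alpha$ and with few terms. This is done by the kernels of Lemma \ref{kernels}.

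\subsection{Reduction to periodic functions}

For a periodic function $g$ on $\ZZ$ we write $S_Ng(x)=\sum_{k<N}\theta(k)g(x+u_k)$, and we compute $\|g\|_E$ with the uniform probability on a period. Given $(a_N)$ we set $Gf=\sup_{N\geq2}|S_Nf|/a_N$, on $\ZZ$ as well as on $X$. The next lemma is a version of the classical principles of Banach and Conze \cite{Co}.

\begin{lemme}\label{transfer}
Suppose that for every $m\geq1$ there is a periodic $g$ with $\|g\|_E\leq1$ such that $\{Gg\leq m\}$ has density less than $1/m$. Then $(a_N)$ fails in $E$.
\end{lemme}
{\bf Proof.} Fix $m$ and $g$. By periodicity, finitely many values of $N$ suffice to realize $Gg>m$ wherever it holds. Rokhlin's lemma provides disjoint sets $Y,TY,\dots,T^{h-1}Y$ with total measure arbitrarily close to 1, where $h$ is any multiple of the period. Let $g_m$ be equal to $g(y)$ on $T^yY$ and to 0 outside this tower. Then $\|g_m\|_E\leq1$. If $h$ is large enough and the tower has measure close enough to 1, then $\mu\{Gg_m\leq m\}\leq1/m$.

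Let $F_n=\{f\in E;\ \mu\{Gf\leq n\}\geq1/n\}$. This set is closed. Indeed, if $f_j\in F_n$ and $f_j\to f$, we may suppose that the convergence holds a.e. Then $Gf\leq n$ a.e.\ on $\limsup_j\{Gf_j\leq n\}$, which has measure at least $1/n$.

Suppose $F_n$ contains the closed ball of center $f$ and radius $\rho>0$. If $Gg_m(x)>m$, the set of real $t$ with $G(f+tg_m)(x)\leq n$ has diameter at most $2n/m$. By Fubini's theorem
$$
\frac1n\leq\frac1\rho\int_0^\rho\mu\{G(f+tg_m)\leq n\}\,dt\leq\frac1m+\frac{2n}{m\rho},
$$
which is false for large $m$. By Baire's theorem some $f\in E$ lies in no $F_n$, that is, $Gf=\infty$ a.e. Each $S_Nf$ is finite a.e., so the upper limit of $|S_Nf|/a_N$ is infinite a.e.\fin

\subsection{Blocks and kernels}

A {\it block} of {\it length} $M$ is an ordered list $P=((c_l,v_l);0\leq l<M)$ of {\it coefficients} $c_l\in[-1,1]$ and distinct {\it frequencies} $v_l\in\NN$. It is {\it increasing} if $v_0<v_1<\cdots$. We set
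$$
\|P\|=\sup_\alpha\Big|\sum_{l<M}c_le(v_l\alpha)\Big|,\qquad\|P\|_*=\max_{n\leq M}\sup_\alpha\Big|\sum_{l<n}c_le(v_l\alpha)\Big| .
$$
A {\it kernel} is a block in which all the positive coefficients come before all the negative ones. Its {\it mass} is $D=\sum_l|c_l|$.

We denote by $r=(r(k);k\in\NN)$ the Rudin--Shapiro sequence. It takes the values $\pm1$ and satisfies (see \cite{Ru})
\begin{equation}\label{RS}
\sup_\alpha\Big|\sum_{k<n}r(k)e(k\alpha)\Big|\leq5\sqrt n\qquad\hbox{for all }n .
\end{equation}

We need kernels whose norm is small compared with their mass. The increasing kernels in (ii) below are a two-parameter form of Bourgain's sums of $M$ sines with uniform norm $O(M^{2/3})$ \cite{Bo}. We include the proof because the size of the frequencies matters to us.

\begin{lemme}\label{kernels}
(i) For all integers $R\geq2$ and $Q\geq1$ there is an increasing kernel $H'(R,Q)$ with frequencies $0,1,\dots,(2R+1)Q-1$, mass $D\asymp Q\log R$ and $\|H'(R,Q)\|\lesssim Q$.

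(ii) For all integers $1\leq L\leq n$ there is a kernel $H(n,L)$ with coefficients $\pm1$, length and mass $2nL$, frequencies less than $2^{L+1}n$, and $\|H(n,L)\|\lesssim n$. It is increasing if $L^2\leq n$.
\end{lemme}
{\bf Proof.} We recall a classical estimate. If $(\gamma_v)$ is non-increasing on a finite interval of positive integers and $0\leq\gamma_v\leq\Gamma/v$, then
\begin{equation}\label{sine}
\Big|\sum_v\gamma_v\sin(2\pi v\alpha)\Big|\leq7\Gamma .
\end{equation}
To see this, suppose $0<\alpha\leq1/2$. The terms with $v\leq1/\alpha$ contribute at most $2\pi\Gamma$. By Abel summation the others contribute at most $\Gamma\alpha/\sin(\pi\alpha)\leq\Gamma/2$.

For (i) we take the coefficients $\frac1R,\dots,\frac12,1,0,-1,-\frac12,\dots,-\frac1R$, each one repeated $Q$ times. The resulting polynomial has modulus at most $2Q\,|\sum_{v=1}^Rv^{-1}\sin(2\pi vQ\alpha)|\leq14Q$.

For (ii) suppose first that $L^2>n$. We list the pairs $(r(k),k)$, $k<2nL$, starting with those for which $r(k)=1$. By (\ref{RS}) the norm is at most $5\sqrt{2nL}\leq8n$.

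Suppose now that $L^2\leq n$. The $nL$ intervals $[2^l(n+j),2^l(n+j+1)[$, with $0\leq l<L$ and $0\leq j<n$, form a partition of $[n,2^Ln[$. We choose an integer $v_{l,j}$ in each of them, uniformly and independently, and we set
$$
F(\alpha)=\sum_{l,j}\sin(2\pi v_{l,j}\alpha).
$$
The expectation $\mathbb EF$ is a sum as in (\ref{sine}), with $\gamma_v=2^{-l}\leq2n/v$ for $2^ln\leq v<2^{l+1}n$. Thus $|\mathbb EF|\leq14n$. For each $\alpha$, Hoeffding's inequality gives
$$
\mathbb P\{|F(\alpha)-\mathbb EF(\alpha)|>4n\}\leq2\exp(-8n/L)\leq2\exp(-8\sqrt n).
$$
There are $2^LnL\leq\exp(4\sqrt n)$ multiples of $1/(2^LnL)$ in $[0,1[$. So for some choice of the $v_{l,j}$ we have $|F-\mathbb EF|\leq4n$ at all these points. Since $|F'|\leq2\pi\,2^Ln^2L$, it follows that $|F|\leq(18+2\pi)n$ everywhere. We give the coefficient $1$ to the frequencies $2^Ln-v_{l,j}$ and $-1$ to the frequencies $2^Ln+v_{l,j}$, and we list them in increasing order. This is a kernel, and its polynomial has modulus $2|F|$.\fin

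For $1\leq B\leq q$, let $g_{q,B}$ be the $q$-periodic function on $\ZZ$ equal to $r(b)$ for $0\leq b<B$ and to $0$ for $B\leq b<q$.

\begin{lemme}\label{product}
Let $H=((c_l,v_l);l<M)$ be a kernel of mass $D$ whose frequencies are less than an integer $W$. Let $J\geq1$ and $1\leq B\leq q$ be integers. Let $P$ be the list of the pairs
$$
\big(r(j)\,c_l\,r(b),\ \ j(qW+1)+qv_l+b\big),\qquad0\leq j<J,\quad0\leq l<M,\quad0\leq b<B,
$$
in the lexicographic order of $(j,l,b)$. Then:
\begin{itemize}
\item[(i)] $P$ is a block of length $JMB$ with frequencies less than $J(qW+1)$, and it is increasing if $H$ is;
\item[(ii)] $\|P\|_*\leq25\sqrt{JB}\,\|H\|+5\sqrt B\,D$;
\item[(iii)] if $x+j\equiv0\pmod q$ for some $0\leq j<J$, then $\left|\sum c\,g_{q,B}(x+v)\right|\geq BD/2$, where the sum is over a suitable run of consecutive terms $(c,v)$ of $P$.
\end{itemize}
\end{lemme}
{\bf Proof.} Statement (i) follows from $b<q$ and $qv_l+b<qW$.

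An initial segment of $P$ consists of all the terms with $j<j_0$, followed by some terms with $j=j_0$. The polynomial of the first part is a product of three sums, and by (\ref{RS}) it is bounded by $5\sqrt J\cdot\|H\|\cdot5\sqrt B$. In the second part each value of $l$ contributes at most $5|c_l|\sqrt B$. This proves (ii).

Since $H$ is a kernel, there is an interval $\Delta$ of indices with $|\sum_{l\in\Delta}c_l|\geq D/2$. For the given $j$, the terms with $l\in\Delta$ are consecutive in $P$, and $g_{q,B}(x+j(qW+1)+qv_l+b)=r(b)$. The sum over these terms is $r(j)B\sum_{l\in\Delta}c_l$, which proves (iii).\fin

\subsection{Proof of Theorem \ref{sharp}}

The five constructions follow the same scheme. We fix a large $i_0$, and for $i\geq i_0$ we write $K=2^i$. We choose $H$, $J$, $B$ and $q$, all depending on $i$, so that
\begin{equation}\label{admissible}
JMB\asymp K\qquad\hbox{and}\qquad\sqrt{JB}\,\|H\|+\sqrt B\,D\lesssim K^\delta .
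\end{equation}
Let $P_i$ be the block given by Lemma \ref{product}. We define $(\theta,u)$ by writing $P_{i_0},P_{i_0+1},\dots$ one after the other, the frequencies of $P_i$ being translated by an integer $s_i\geq0$ greater than all the frequencies used before. We take the least such $s_i$, subject to a congruence when one is prescribed. The sequence $u$ is injective, and it is strictly increasing if the kernels are increasing.

For $i>i_0$ the terms of $P_i$ have indices $N\asymp K$. For these indices
$$
\sup_\alpha|V_N(\alpha)|\leq\sum_{i'\leq i}\|P_{i'}\|_*\lesssim K^\delta ,
$$
so $\HH_1$ holds. A sum over consecutive terms is a difference of two partial sums. Hence Lemma \ref{product} (iii) gives
\begin{equation}\label{large}
-x\in s_i+[0,J[\ \ ({\rm mod}\ q)\quad\Longrightarrow\quad|S_Ng_{q,B}(x)|\geq\frac{BD}4\ \hbox{ for some }N\asymp K .
\end{equation}
In each case we check (\ref{admissible}), and then the hypothesis of Lemma \ref{transfer}. We begin with the two cases where one block takes care of all residue classes.

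\medskip

{\bf Case (c).} We take $H=H(n,L)$ and
$$
L=\lfloor K^{(1-\delta)/2}\rfloor,\qquad n=\lceil K^{(3\delta-1)/2}\rceil,\qquad J=q=L^2,\qquad B=1 .
$$
We have $L\leq n$ because $\delta\geq1/2$, and $L^2\leq n$ if $\delta\geq3/5$. Moreover $JM=2nL^3\asymp K$ and $\sqrt J\|H\|\lesssim D=2nL\asymp K^\delta$, which is (\ref{admissible}).

The function $g=q^{1/p}g_{q,1}$ has norm 1 in $L^p$. Since $J=q$, by (\ref{large}) there is for every $x$ an index $N\asymp K$ with
$$
|S_Ng(x)|\geq q^{1/p}D/4\gtrsim N^{\delta+(1-\delta)/p}.
$$
If $a_N=o(N^{\delta+(1-\delta)/p})$, the minimum of $Gg$ tends to infinity with $i$, and Lemma \ref{transfer} applies.

\medskip

{\bf Case (b).} We take $H=H(n,L)$ and
$$
L=i,\qquad n=\lceil iK^{2\delta-1}\rceil,\qquad J=q=\lceil K^{2-2\delta}/i^2\rceil,\qquad B=1 .
$$
Since $\delta>1/2$ we have $L^2\leq n$ for large $i$, so $H$ is increasing. We have $M=D\asymp i^2K^{2\delta-1}\lesssim K^\delta$, $JM\asymp K$ and $\sqrt J\,n\asymp K^\delta$, which is (\ref{admissible}). With $W=2^{L+1}n=2Kn$ the frequencies of $P_i$ are $O(K^3)$, so $u$ has polynomial growth.

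For $g=q^{1/p}g_{q,1}$ and every $x$ there is $N\asymp K$ with
$$
|S_Ng(x)|\geq q^{1/p}D/4\asymp K^{\delta+(1-\delta)(2/p-1)}\,i^{2-2/p}.
$$
We conclude as in case (c).

\medskip

In the three remaining cases a block deals with only a small proportion of the residue classes. We split the integers $i\geq i_0$ into consecutive {\it groups} $[I,I'[$, and we use one test function for each group.

\medskip

{\bf Case (e).} Since $\delta>1/2$ we can fix $\gamma>1$ with $\gamma(2-2\delta)<1$. Let $I'=\lceil\gamma I\rceil$. For $i\in[I,I'[$ we take the increasing kernel $H=H(n,1)$ and
$$
q=2^I,\qquad J=\lceil q/(I'-I)\rceil,\qquad n=\lceil K/J\rceil,\qquad B=1 .
$$
For large $I$ we have $K^{2-2\delta}\leq q^{\gamma(2-2\delta)}\leq J\leq q\leq K$. Hence $JM=2Jn\asymp K$ and $\sqrt J\|H\|+D\lesssim K/\sqrt J\leq K^\delta$, which is (\ref{admissible}). We prescribe $s_i\equiv(i-I)J\pmod q$. With $W=4n$ the frequencies of $P_i$ are $O(K^2)$, so $u_N=O(N^2)$.

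The intervals $s_i+[0,J[$, $i\in[I,I'[$, cover all residues modulo $q$. Let $g=q\,g_{q,1}$. By (\ref{large}), for every $x$ there are $i\in[I,I'[$ and $N\asymp K$ with
$$
\frac{|S_Ng(x)|}N\gtrsim\frac{qn}K\geq\frac qJ\asymp\log q .
$$
On the other hand, if $\Phi(t)=o(t\log t)$, then $q^{-1}\Phi(q/(\eps\log q))$ tends to 0 for every $\eps>0$. Hence $\|g\|_\Phi=o(\log q)$, and Lemma \ref{transfer} applies to $g/\|g\|_\Phi$.

\medskip

{\bf Case (a).} Let $m_i=i\log i$ and $I'=I^3$, so that $\sum_{I\leq i<I'}1/m_i\geq\log3>1$. For $i\in[I,I'[$ we take $H=H'(R,Q)$ and
$$
B=q=I^{12},\qquad J=J_i=\lceil q/m_i\rceil,\qquad Q=\Big\lceil\frac{K^\delta}{\sqrt{Jq}}\Big\rceil,\qquad R=\Big\lceil\frac K{JqQ}\Big\rceil .
$$
We have $i^4\leq q\leq i^{12}$ and $i^2\leq J\leq q$. Hence $Q\asymp K^\delta/\sqrt{Jq}$ and $R\asymp K^{1-\delta}/\sqrt{Jq}$, so that $\log R\asymp i$ and $D\asymp iQ\leq\sqrt J\,Q$. Together with $M=(2R+1)Q$ and $\|H\|\lesssim Q$, this gives (\ref{admissible}). We prescribe $s_i\equiv J_I+\dots+J_{i-1}\pmod q$.

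With $W=M$ the frequencies of $P_i$ are $O(K)$, and so is $s_i$. We insert every unused frequency at its place, with the weight 0. Now $u_k=k$. No new partial sum has been created and the terms of $P_i$ still have indices $\asymp K$. So $\HH_1$ and (\ref{large}) remain true.

Since $\sum_{I\leq i<I'}J_i\geq q$, the intervals $s_i+[0,J_i[$ cover all residues modulo $q$. The function $g=g_{q,q}$ takes the values $\pm1$. For every $x$ there are $i\in[I,I'[$ and $N\asymp K$ with
$$
|S_Ng(x)|\gtrsim q\,i\,Q\asymp K^\delta\,i\sqrt{q/J}\asymp K^\delta\,i\sqrt{m_i}\gtrsim N^\delta(\log N)^{3/2}\sqrt{\log I}.
$$
We let $I$ tend to infinity and apply Lemma \ref{transfer}.

\medskip

{\bf Case (d).} Let again $m_i=i\log i$, and let $I'=2^I$, so that $\sum_{I\leq i<I'}1/m_i$ tends to infinity with $I$. Put $y_i=(K^{1-\delta}m_i)^{2/3}$. The ratio $y_{i+1}/y_i$ has a finite limit greater than 1. By the prime number theorem, for large $i$ there is a prime $q_i$ in $[y_i,y_{i+1}[$, and these primes are distinct. We take $H=H(n,L)$ and
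$$
B=q=q_i,\qquad L=\lceil\sqrt{q/m_i}\,\rceil,\qquad J=J_i=L^2,\qquad n=\Big\lceil\frac{C_1K^\delta}{L\sqrt q}\Big\rceil .
$$
We have $L^2\sqrt q\asymp K^{1-\delta}\leq K^\delta$. We also have $L^3\sqrt q\lesssim K^{4(1-\delta)/3}$, and this is at most $K^\delta$ if $\delta\geq4/7$. So we can fix the constant $C_1$ in such a way that $L\leq n$, and that $L^2\leq n$ if $\delta\geq4/7$. Then $M=D=2nL\asymp K^\delta/\sqrt q$. It follows that $JMB\asymp L^2\sqrt q\,K^\delta\asymp K$ and $\sqrt{JB}\|H\|\lesssim\sqrt B\,D\asymp K^\delta$, which is (\ref{admissible}).

The period now changes with $i$, so we modify the blocks before putting them together. Let $\Pi=\prod_{I\leq i<I'}q_i$. For $i\in[I,I'[$ choose a positive integer $d_i$ congruent to 1 modulo $q_i$ and to 0 modulo $\Pi/q_i$. We multiply the frequencies of $P_i$ by $d_i$. This changes neither their order nor $\|P_i\|_*$, so $\HH_1$ is preserved. We prescribe $s_i\equiv0\pmod\Pi$.

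The function $g=\prod_{I\leq i<I'}g_{q_i,q_i}$ takes the values $\pm1$, and for every integer $v$
$$
g(x+s_i+d_iv)=g_{q_i,q_i}(x+v)\prod_{i'\neq i}g_{q_{i'},q_{i'}}(x).
$$
The last product is a sign which does not depend on $v$. By Lemma \ref{product} (iii), if $-x\in[0,J_i[$ modulo $q_i$, then for some $N\asymp K$
$$
|S_Ng(x)|\geq\frac{qD}4\asymp K^\delta\sqrt q\asymp K^{(1+2\delta)/3}m_i^{1/3}\gtrsim N^{(1+2\delta)/3}(\log N)^{1/3}(\log I)^{1/3}.
$$
For large $i$ we have $1/m_i\leq J_i/q_i\leq1$. By the Chinese remainder theorem, the integers $x$ for which no $i\in[I,I'[$ is suitable have density
$$
\prod_{I\leq i<I'}\Big(1-\frac{J_i}{q_i}\Big)\leq\exp\Big(-\sum_{I\leq i<I'}\frac1{m_i}\Big).
$$
This tends to 0 as $I$ tends to infinity, and Lemma \ref{transfer} completes the proof.\fin

\section{Examples and remaining cases}

\subsection{Two examples}

Let $u_k=k$ and $\theta(k)=e(\sqrt k)$. Van der Corput's second derivative estimate, applied on dyadic intervals, gives $\HH_1$ with $\delta=3/4$. Condition $\HH_2$ holds with no exponent less than 1, because $\theta$ is almost constant on $[k,k+\sqrt k/100]$. Theorem \ref{main} gives $S_Nf=o(N^{3/4}(\log N)^{3/2+\eps})$ a.e.\ for $f\in L^2(\mu)$. From the same information the results of \cite{DuS} and \cite{DaS} give the exponents $11/12$ and $7/8$.

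Next let $u_k=k$ and let $\theta$ be the M\"obius function, with $\theta(0)=0$. Under the Riemann hypothesis for all Dirichlet $L$-functions, Baker and Harman \cite{BH} proved $\HH_1$ for every $\delta>3/4$. Under that hypothesis we therefore have $S_Nf=o(N^{3/4+\eps})$ a.e., in every dynamical system and for every $f\in L^2(\mu)$.

\subsection{Rapidly increasing sequences when $\delta<3/5$}

Let $1/2\leq\delta<3/5$. Take the construction of case (c) for the exponent $3/5$, and multiply the coefficients of $P_i$ by $2^{i(\delta-3/5)}$. The new pair has bounded weights and a strictly increasing $u$, and it satisfies $\HH_1$ with the exponent $\delta$. The lower bound of case (c) is multiplied by the same factor, so every $a_N=o(N^{\delta+1/5})$ fails in $L^2$.

Thus a restriction on the growth of $u$ is needed in Theorem \ref{main} (a) for every $\delta\in[1/2,1[$. For $1/2\leq\delta<3/5$, the critical exponent in $L^2$ over all strictly increasing $u$ lies between $\delta+1/5$ and $(1+\delta)/2$, and we have not determined it. What stops our construction is the condition $L^2\leq n$ in Lemma \ref{kernels}, that is, the exponent $2/3$ for sums of sines. We also leave open the best logarithmic factor in Theorem \ref{general} when $p=3$, and in Theorem \ref{main} (b) when $\delta=1/2$.

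\end{document}
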